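\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{result}[theorem]{Result}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PG}{\mathrm{PG}}
\newcommand{\Nm}{\mathrm{Nm}}

\begin{document}

\title{On the number of finite translation planes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this paper we count finite translation planes, using their description by spreads. We show that every spread of $V(2n,q)$ can be recovered from $O(q^{\lfloor n/2\rfloor}n^2\log q)$ of its $q^n+1$ components. It follows that there are $\exp(N^{1/2+o(1)})$ translation planes of square order $N$, and $\exp(N^{1/3+o(1)})$ of order $N=p^3$. The upper bound $\exp(N^{1/2+o(1)})$ holds for every order. It also applies to Kerdock sets and to the complete sets of mutually unbiased bases arising from symplectic spreads, which partly answers a question of Kantor. For semifields of prime dimension over a large field, the determinant of a contraction of the associated tensor shows that $O(qn^2\log q)$ components suffice.

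\medskip
\noindent\textbf{Keywords:} Translation planes, spreads, finite semifields, mutually unbiased bases, Kerdock sets.
\end{abstract}

\section{Introduction}

In this paper we study the number $t(N)$ of isomorphism classes of translation planes of order $N$. Most of the literature on this number concerns constructions, and so gives lower bounds. For square $N$, the planes of Andr\'e \cite{Andre} already give $t(N)\geq 2^{(1-o(1))\sqrt N}$, while listing the components of a spread one at a time only gives $t(N)\leq\exp(N^{1+o(1)})$. We prove that
\[
t(N)\leq \exp\big(11\sqrt N\log^4N\big)
\]
for every prime power $N$. Hence for square orders the exponent $1/2$ in Andr\'e's construction is the correct one. Our argument shows that a spread is determined by a small subset of its components. It applies to spreads of polar spaces as well, and so bears on Kantor's question of whether there are exponentially many complete sets of mutually unbiased bases. We do not settle that question in full; Remark \ref{rem:kantor} says what is left.

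The paper is organised as follows. In Section \ref{sec:spreads} we recall the correspondence between spreads and planes, and define determining sets. In Section \ref{sec:upper} we construct small determining sets and deduce the upper bound, which we compare with Andr\'e's construction in Section \ref{sec:growth}. Section \ref{sec:mub} deals with mutually unbiased bases and Kerdock sets. Finally, in Section \ref{sec:semifields} we obtain smaller determining sets for semifields of prime dimension.

\section{Spreads and their determining sets}\label{sec:spreads}

In this section we fix our notation. Throughout, $q$ is a power of a prime $p$, $n\geq2$ is an integer, and logarithms are natural.

\subsection{Spreads and translation planes}

Let $V=V(2n,q)=\Fq^n\oplus\Fq^n$. We say that two subspaces \emph{meet} if they share a nonzero vector. A \emph{spread} of $V$ is a set of $n$-dimensional subspaces, called \emph{components}, such that every nonzero vector lies in exactly one of them. A spread has $q^n+1$ components, and their cosets are the lines of an affine translation plane of order $q^n$. The following is classical.

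\begin{result}\cite{Andre,Luneburg}\label{res:andre}
Every affine translation plane of order $p^n$ arises from a spread of $V(2n,p)$. Two such spreads give isomorphic planes if and only if they lie in the same orbit of $\GL(2n,p)$.
\end{result}

We denote by $G$ the number of $n$-dimensional subspaces of $V$. Since $\prod_{i\geq1}(1-q^{-i})^{-1}<4$, we have $G<4q^{n^2}$, and therefore
\begin{equation}\label{eq:G}
1<\log G<(n^2+2)\log q\leq\tfrac32n^2\log q.
\end{equation}

\subsection{Determining sets}

In order to treat quadrics at the same time, we fix a set $X\subseteq V$ containing a nonzero vector. By a \emph{spread of $X$} we mean a set of $n$-dimensional subspaces, no two of which meet, whose union is $X$.

\begin{definition}
Let $\cS$ be a spread of $X$. An \emph{intruder} is an $n$-dimensional subspace which is contained in $X$ but does not belong to $\cS$. A subset $\cD\subseteq\cS$ is a \emph{determining set} if every intruder meets some element of $\cD$.
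\end{definition}

The name is justified by the following observation.

\begin{lemma}\label{lem:recover}
Two spreads of $X$ with a common determining set are equal.
\end{lemma}

\begin{proof}
Let $\cD$ be a determining set of $\cS$. An element of $\cS\setminus\cD$ meets no element of $\cD$, whereas every other $n$-dimensional subspace contained in $X$ meets at least one. Hence $\cS\setminus\cD$ is precisely the set of $n$-dimensional subspaces in $X$ meeting no element of $\cD$. This set depends only on $X$ and $\cD$.
\end{proof}

\section{An upper bound for the number of spreads}\label{sec:upper}

Spreads are independent sets in the graph whose vertices are the $n$-dimensional subspaces, two being adjacent when they meet. The idea of encoding an independent set by a small, greedily chosen subset is due to Kleitman and Winston \cite{KleitmanWinston}, and underlies the container method. The closest earlier work known to us is that of Mattheus and Van de Voorde \cite{MV}, who applied this method to partial line spreads, and to partial plane spreads of $\PG(5,q)$. There are at least $2^{q^n+1}$ partial spreads, since every subset of a spread is one. What distinguishes a spread is that it covers every intruder completely.

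\subsection{The components meeting an intruder}

The components of a spread cut an intruder into proper subspaces. The smallest size of such a partition is known; see \cite{Beutelspacher,NS}. We include a proof of the bound we need.

\begin{lemma}\label{lem:partition}
Let $\cS$ be a spread of $X$. Every intruder meets at least $q^{\lceil n/2\rceil}+1$ components of $\cS$.
\end{lemma}

\begin{proof}
Let $U$ be an intruder. Choose $S\in\cS$ so that $P=U\cap S$ has the largest possible dimension $w$. Since $U\subseteq X$ and $U\notin\cS$, we have $1\leq w\leq n-1$.

Suppose first that $w\geq\lceil n/2\rceil$, and take $u\in U\setminus P$. No vector of $u+P$ lies in $S$. If two distinct vectors of $u+P$ lay in the same component $S'$, then their difference would be a nonzero vector of $S\cap S'$, forcing $S'=S$. Hence the vectors of $u+P$ lie in $q^w$ distinct components, all different from $S$. Thus $U$ meets at least $q^w+1$ components.

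Otherwise $w\leq\lfloor n/2\rfloor$. Every nonzero vector of $U$ lies in a component, so the number of components meeting $U$ is at least
\[
\frac{q^n-1}{q^{\lfloor n/2\rfloor}-1}>q^{\lceil n/2\rceil},
\]
as required.
\end{proof}

\subsection{Small determining sets}

We now turn a lower bound of this kind into a determining set.

\begin{proposition}\label{prop:greedy}
Let $\cS$ be a spread of $X$, and let $\kappa\geq1$. If every intruder meets at least $|\cS|/\kappa$ components, then $\cS$ has a nonempty determining set of size at most $\lceil\kappa\log G\rceil$.
\end{proposition}

\begin{proof}
Let $\cU_0$ be the set of all intruders, so that $|\cU_0|<G$. Suppose that $\cU_{i-1}\subseteq\cU_0$ has been defined. There are at least $|\cU_{i-1}||\cS|/\kappa$ pairs $(U,S)\in\cU_{i-1}\times\cS$ such that $U$ meets $S$. Hence some component $S_i$ meets at least $|\cU_{i-1}|/\kappa$ elements of $\cU_{i-1}$. Let $\cU_i$ consist of the elements of $\cU_{i-1}$ which do not meet $S_i$.

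For $k=\lceil\kappa\log G\rceil$ we obtain
\[
|\cU_k|\leq(1-1/\kappa)^k|\cU_0|<e^{-k/\kappa}G\leq1.
\]
Thus $\cU_k$ is empty, and $\{S_1,\ldots,S_k\}$ is a determining set.
\end{proof}

All spreads of $X$ have the same size, namely $(|X|-1)/(q^n-1)$. Combining the preceding statements gives our general bound.

\begin{theorem}\label{thm:general}
Suppose $|X|=1+s(q^n-1)$, and let $\kappa\geq1$ satisfy $s\leq\kappa(q^{\lceil n/2\rceil}+1)$. Then every spread of $X$ has a determining set of size at most $\lceil\kappa\log G\rceil$, and the number of spreads of $X$ is at most
\[
\exp\big(5\kappa\, n^4\log^2q\big).
\]
\end{theorem}

\begin{proof}
The first claim follows from Lemma \ref{lem:partition} and Proposition \ref{prop:greedy}. Put $k=\lceil\kappa\log G\rceil$. To each spread of $X$ assign a sequence $(S_1,\ldots,S_k)$ listing a determining set, with repetitions allowed. By Lemma \ref{lem:recover}, distinct spreads receive distinct sequences, so there are at most $G^k$ spreads. By \eqref{eq:G} we have $k\leq2\kappa\log G$, and
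\[
k\log G\leq2\kappa\log^2G\leq\tfrac92\,\kappa\, n^4\log^2q. \qedhere
\]
\end{proof}

When $X=V$ we have $s=q^n+1\leq q^{\lfloor n/2\rfloor}(q^{\lceil n/2\rceil}+1)$, so we may take $\kappa=q^{\lfloor n/2\rfloor}$.

\begin{corollary}\label{cor:spreads}
Every spread of $V(2n,q)$ has a determining set of size at most $\lceil q^{\lfloor n/2\rfloor}\log G\rceil$. The number of spreads of $V(2n,q)$ is at most
\[
\exp\big(5q^{\lfloor n/2\rfloor}n^4\log^2q\big)\leq\exp\big(11\sqrt N\log^4N\big),\qquad N=q^n.
\]
\end{corollary}

For the last inequality, note that $n^4\log^2q=n^2\log^2N$, that $n\leq\log N/\log2$, and that $5/\log^22<11$.

\section{The growth of the number of translation planes}\label{sec:growth}

For semifield planes, Kantor \cite{Kantor2006} conjectured that the number of isomorphism classes is not bounded by a polynomial in the order. This holds in even characteristic by work of Kantor and Williams \cite{KW}, and in odd characteristic by recent work of K\"olsch, Santonastaso and Zhou \cite{KSZ}. There are, however, at most $p^{n^3}$ semifield planes of order $p^n$. Much larger families of translation planes come from net replacement, and we recall the construction of Andr\'e \cite{Andre}.

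Let $\ell$ be the smallest prime divisor of $n$. Put $F=\F_{q^n}$ and $K=\F_{q^{n/\ell}}$, let $\sigma$ generate the Galois group of $F$ over $K$, and let $\Nm$ be the corresponding norm. For $I\subseteq K^\times$ and $a\in F$, define
\[
f_a(x)=\begin{cases}ax^\sigma&\text{if }\Nm(a)\in I,\\ ax&\text{otherwise.}\end{cases}
\]
If $ax^\sigma=bx$ for some $x\neq0$, then $\Nm(a)=\Nm(b)$. It follows that $f_a-f_b$ is invertible whenever $a\neq b$. Hence the graphs of the maps $f_a$, together with the subspace $x=0$, form a spread of $F\oplus F$.

For $a\neq0$ the map $x\mapsto ax^\sigma$ is not $F$-linear, so distinct sets $I$ give distinct spreads. We thus obtain $2^{q^{n/\ell}-1}$ spreads. Now take $q=p$, and note that an orbit of $\GL(2n,p)$ has fewer than $p^{4n^2}$ elements. By Result \ref{res:andre} and Corollary \ref{cor:spreads}, we arrive at our main theorem.

\begin{theorem}\label{thm:main}
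Let $N=p^n$ with $n\geq2$, and let $\ell$ be the smallest prime divisor of $n$. Then
\[
(p^{n/\ell}-1)\log2-4n^2\log p\;\leq\;\log t(N)\;\leq\;5p^{\lfloor n/2\rfloor}n^4\log^2p.
\]
In particular, as $N\to\infty$:
\begin{itemize}
\item $t(N)=\exp(N^{1/2+o(1)})$ if $N$ runs through the square prime powers;
\item $t(N)=\exp(N^{1/3+o(1)})$ if $N$ runs through the cubes of primes.
\end{itemize}
\end{theorem}

The first of these estimates is uniform in the characteristic. It covers both $N=p^2$ with $p$ growing and $N=4^m$ with $m$ growing.

\begin{remark}\label{rem:sharp}
Consider the Desarguesian spread, which is the case $I=\emptyset$. For $a\neq0$, the intruder $y=ax^\sigma$ meets only components $y=bx$ with $\Nm(b)=\Nm(a)$. Hence a determining set has at least $q^{n/\ell}-1$ elements. For even $n$, and for $n=3$, the size of the determining sets in Corollary \ref{cor:spreads} is therefore best possible up to a factor $O(\log G)$.
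\end{remark}

\section{Mutually unbiased bases and Kerdock sets}\label{sec:mub}

Two orthonormal bases of $\mathbb C^N$ are \emph{unbiased} if $|\langle u,v\rangle|^2=1/N$ for every $u$ in the first and $v$ in the second. A set of $N+1$ mutually unbiased bases is called \emph{complete}. A spread is \emph{symplectic} if its components are totally isotropic for a fixed nondegenerate alternating form.

\begin{result}\cite{CCKS,Kantor2012}\label{res:mub}
Let $N=p^n$. Each symplectic spread of $V(2n,p)$ determines a complete set of mutually unbiased bases of $\mathbb C^N$, up to the order and phases of the vectors. The bases are the common eigenbases of the commuting families of generalised Pauli operators indexed by the components.
\end{result}

These are often called complete sets of \emph{stabiliser bases}. Kantor \cite{Kantor2012} asked whether there are exponentially many inequivalent complete sets of mutually unbiased bases for infinitely many $N$. The number of known sets is superpolynomial in $N$ for $p=2$, and is $O(N)$ for odd $p$; see \cite{Kantor2026}. Since a symplectic spread is a spread, Corollary \ref{cor:spreads} gives the following.

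\begin{theorem}\label{thm:mub}
Let $N=p^n$ with $n\geq2$. Up to unitary equivalence, there are at most $\exp(11\sqrt N\log^4N)$ complete sets of stabiliser bases in $\mathbb C^N$.
\end{theorem}

\begin{remark}\label{rem:kantor}
Thus symplectic spreads cannot give $c^N$ inequivalent complete sets for infinitely many $N$, for any fixed $c>1$. Theorem \ref{thm:mub} does not exclude $\exp(N^\delta)$ such sets with $\delta\leq1/2$, and it says nothing about complete sets which do not come from spreads.
\end{remark}

Now let $n\geq4$ be even. A \emph{Kerdock set} is a set of $2^{n-1}$ alternating $n\times n$ matrices over $\F_2$ whose pairwise differences are nonsingular. Each Kerdock set defines a Kerdock code of length $2^n$; see \cite{CCKS}.

\begin{theorem}
The number of Kerdock sets of $n\times n$ matrices is at most $\exp(2^{n/2+1}n^4)$.
\end{theorem}

\begin{proof}
Let $X=\{(x,y)\in V(2n,2):x^{T}y=0\}$, so that $|X|=1+(2^{n-1}+1)(2^n-1)$. Given a Kerdock set, consider the subspace $x=0$ and the subspaces $y=Mx$, with $M$ in the set. These $2^{n-1}+1$ subspaces lie in $X$ and no two of them meet. Hence they form a spread of $X$, from which the Kerdock set can be recovered.

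We apply Theorem \ref{thm:general} with $s=2^{n-1}+1$ and $\kappa=2^{n/2-1}$. Since $5\log^22<4$, the claim follows.
\end{proof}

\section{Determining sets for semifields of prime dimension}\label{sec:semifields}

For odd $n\geq5$ the exponents $n/\ell$ and $\lfloor n/2\rfloor$ in Theorem \ref{thm:main} differ. The gap arises in Lemma \ref{lem:partition}, which allows an intruder to be cut into pieces of dimension close to $n/2$. For the Desarguesian spread with $n$ prime, the results on directions of \cite{BBBSS,Ball} show that this does not happen. In this section we show that it does not happen for any semifield of prime dimension over a large field. Such semifields need not be isotopic to fields or twisted fields \cite{NZ}.

\subsection{The determinant of a contraction}

A semifield of dimension $n$ over $\Fq$ is given by a nonsingular $n\times n\times n$ tensor. Equivalently, it is given by an $n$-dimensional subspace $\cC$ of $M_n(\Fq)$ whose nonzero elements are invertible. Its spread $\cS(\cC)$ consists of the subspace $S_\infty:x=0$ and the subspaces $S_M:y=Mx$ for $M\in\cC$.

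Contracting the tensor with $x\in\Fq^n$ gives the linear map
\[
R_x:\cC\to\Fq^n,\qquad M\mapsto Mx,
\]
which is invertible for $x\neq0$. After fixing bases, $D(x)=\det R_x$ is a form of degree $n$ in $n$ variables with no nontrivial zero over $\Fq$.

We will use the following standard facts.

\begin{result}\cite{LangWeil,CafureMatera}\label{res:LW}
For every $n$ there are constants $q_0(n)$ and $c(n)\geq1$ with the following properties.
\begin{itemize}
\item[(i)] If $q\geq q_0(n)$, then every absolutely irreducible form of degree $n$ in $n$ variables over $\Fq$ has a nontrivial zero over $\Fq$.
\item[(ii)] If $Z\subseteq\overline{\F}_q^{\,n}$ is defined by polynomials of degree at most $n$, then the union of its irreducible components of dimension at most $e$ contains at most $c(n)q^e$ points of $\Fq^n$.
\end{itemize}
\end{result}

The next proof factorises $D$ by means of the Chevalley--Warning theorem and the Lang--Weil bound. This technique was used for semifields by Gow and Sheekey \cite{GowSheekey}, and by Lia and Sheekey \cite[Section 3]{LiaSheekey}.

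\begin{lemma}\label{lem:noblock}
Let $n$ be prime and $q\geq q_0(n)$. Let $P$ and $Y$ be subspaces of $\Fq^n$ with $\dim P\geq2$ and $0<\dim Y<n$. Then the space
\[
\cC'=\{M\in\cC:MP\subseteq Y\}
\]
has dimension at most $\dim Y-1$.
\end{lemma}

\begin{proof}
A proper factor of $D$ over $\Fq$ would have a nontrivial zero by the Chevalley--Warning theorem, so $D$ is irreducible over $\Fq$. Its absolutely irreducible factors are therefore conjugate, and their number divides $n$. By Result \ref{res:LW}(i) this number is not $1$, so it is $n$. Hence
\[
D(x)=\gamma\,\Nm_{\F_{q^n}/\Fq}(\lambda(x))
\]
for some $\gamma\in\Fq^\times$ and some $\Fq$-linear map $\lambda:\Fq^n\to\F_{q^n}$. The map $\lambda$ is injective, because $D$ has no nontrivial zero.

Take independent vectors $x_1,x_2\in P$. Then $\theta=\lambda(x_2)/\lambda(x_1)$ is not in $\Fq$, so it has degree $n$ over $\Fq$. The polynomial $D(tx_1-x_2)$ is a nonzero multiple of the minimal polynomial of $\theta$, and so is irreducible of degree $n$.

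The map $R_{x_1}$ embeds $\cC'$ in $Y$, so $\dim\cC'\leq\dim Y$. Suppose that equality holds. Choose bases of $\cC$ and $\Fq^n$ extending bases of $\cC'$ and $Y$. Then the matrix of $tR_{x_1}-R_{x_2}$ is block triangular, with square diagonal blocks of sizes $\dim Y$ and $n-\dim Y$. Thus $D(tx_1-x_2)$ is a product of two polynomials over $\Fq$ of degree less than $n$, a contradiction.
\end{proof}

\subsection{Intruders of a semifield spread}

The spaces $\cC'$ of Lemma \ref{lem:noblock} occur as tangent spaces to the loci where an intruder has large intersections. This allows us to bound those loci.

\begin{theorem}\label{thm:semifield}
Let $n$ be prime and $q\geq q_0(n)$. Then every intruder of $\cS(\cC)$ meets at least $q^{n-1}-n\,c(n)q^{n-2}$ components.
\end{theorem}

\begin{proof}
Write the intruder as $U=\{(Au,Bu):u\in\Fq^n\}$, where $A,B\in M_n(\Fq)$ and $\ker A\cap\ker B=0$. For $M\in\cC$ we have
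\[
\dim(U\cap S_M)=\dim\ker(B-MA)\leq n-1.
\]

Fix $w$ with $2\leq w\leq n-1$. Let $Z_w\subseteq\cC\otimes\overline{\F}_q$ be defined by the vanishing of the minors of order $n-w+1$ of $B-MA$. Let $M_0\in\cC$ satisfy $\dim(U\cap S_{M_0})=w$, and put
\[
W=\ker(B-M_0A),\qquad Y=\mathrm{im}(B-M_0A),\qquad P=AW.
\]
Then $\dim Y=n-w$. If $u\in W$ and $Au=0$, then $Bu=0$ and so $u=0$. Hence $\dim P=w$.

Choose bases in which $B-M_0A$ is diagonal, with $n-w$ ones followed by $w$ zeros. Consider the minors of order $n-w+1$ of $B-(M_0+M)A$ as polynomials in $M$. Up to sign, their nonzero linear parts are the entries of the lower right $w\times w$ block of $MA$. These vanish precisely when $MP\subseteq Y$.

By Lemma \ref{lem:noblock}, the tangent space of $Z_w$ at $M_0$ therefore has dimension at most $n-w-1$. The same bound holds for every irreducible component of $Z_w$ through $M_0$. By Result \ref{res:LW}(ii), there are at most $c(n)q^{n-w-1}$ such matrices $M_0$. Together, the corresponding components contain at most $c(n)q^{n-1}$ vectors of $U$.

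There are $n-2$ values of $w$, and $S_\infty$ contains at most $q^{n-1}$ vectors of $U$, including zero. Hence at least $q^n-n\,c(n)q^{n-1}$ nonzero vectors of $U$ lie in components which intersect $U$ in a one-dimensional subspace. Each such component contains fewer than $q$ of these vectors, and the claim follows.
\end{proof}

For large $q$ the bound of Theorem \ref{thm:semifield} exceeds $(q^n+1)/(2q)$. We may then apply Proposition \ref{prop:greedy} with $\kappa=2q$, and use \eqref{eq:G}.

\begin{corollary}\label{cor:semifield}
Let $n$ be prime, and let $q$ be large enough in terms of $n$. Then the spread of any semifield of dimension $n$ over $\Fq$ has a determining set of size at most $\lceil3qn^2\log q\rceil$.
\end{corollary}

By Remark \ref{rem:sharp}, the Desarguesian spread needs at least $q-1$ components, so this is best possible up to a factor $O(n^2\log q)$.

\section{Concluding remarks}

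In this paper we determined $\log t(N)$ up to a power of $\log N$ when $N$ is a square or the cube of a prime. For fixed odd $n\geq5$ a gap remains. Corollary \ref{cor:semifield} suggests that $\log t(p^n)=p^{n/\ell+o(1)}$, but its proof uses the linearity of the spread set and does not apply to arbitrary spreads. It would also be interesting to decide whether the number of symplectic spreads of order $N$ is $\exp(N^{o(1)})$, as it is for the known families.

\end{document}
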